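# Frames of Cauchy kernels with arbitrary coefficient spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Batenev described the sets $\Lambda\subset\mathbb D$ whose Cauchy kernels form a frame in $H^p$, $1<p<\infty$, with respect to one particular coefficient space. We allow arbitrary coefficient spaces and include both endpoints. The kernels can be arranged into a frame for the disc algebra, and then for all $H^p$, $1\le p<\infty$, at once, if and only if $\sum_\Lambda(1-|\lambda|)|g(\lambda)|=\infty$ for every nonzero $g\in H^\infty$. The kernels of a separated set form a frame for $H^p$, $1\le p<\infty$, in every order if and only if its nontangential limit set has positive measure. We also determine which grids on concentric circles are representing in their natural order.

## 1. Introduction

Put $\mathcal H_p=H^p(\mathbb D)$ for $1\le p<\infty$, and let $\mathcal H_\infty=A(\mathbb D)$ be the disc algebra. The Cauchy kernels $k_\lambda(z)=(1-\bar\lambda z)^{-1}$ never form a basis of $H^2$, so one looks for expansions whose coefficients need not be unique.

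**Definition 1.1.** A sequence $\{f_n\}$ in a Banach space $F$ is a *representing system* if every $f\in F$ is the sum of a norm convergent series $\sum c_nf_n$. It *allows a linear method* if the $c_n$ can be taken to be bounded linear functionals of $f$.

Fricain, Khoi and Lefèvre [FKL18] asked whether Cauchy kernels can form such a system in $H^2$. Speransky and Terekhin [ST18] gave the first example. Baranov and Batenev [BB23] showed that all the lexicographically ordered grids
$$\Lambda=\{r_ke^{2\pi ij/n_k}:k\ge1,\ 0\le j<n_k\},\qquad 0<r_k\uparrow1,\quad \inf_kn_k(1-r_k)>0,\tag{1.1}$$
give representing systems for $1<p<\infty$. Both papers use the following notion of Terekhin.

**Definition 1.2.** Let $X$ be a Banach sequence space in which the unit vectors form a Schauder basis. A sequence $\{f_n\}\subset F\setminus\{0\}$ is a *frame* for $F$ with coefficient space $X$ if $\|\{\phi(f_n)\}\|_{X^*}\asymp\|\phi\|$ for $\phi\in F^*$.

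For a frame, the operator $c\mapsto\sum c_nf_n$ maps $X$ boundedly onto $F$. Conversely, every representing system is a frame for some $X$ [Ter09, Ter10]. Thus, when $X$ is not specified, "frame" and "representing system" mean the same thing, and normalization is irrelevant.

Throughout, $\Lambda\subset\mathbb D$ is countably infinite and $d(z)=1-|z|$. Our starting point is the main theorem of [Bat26].

**Theorem** (Batenev). *Let $1<p<\infty$. The kernels $k_\lambda/\|k_\lambda\|_p$ form a frame for $H^p$ with coefficient space $X_p=(\bigoplus_k\ell^p(\Lambda_k))_{\ell^1}$, for some partition of $\Lambda$ into finite sets $\Lambda_k$, if and only if the following holds with some $c,C>0$. For every open arc $I$ and every $r<1$, the sector $\{|z|>r,\ z/|z|\in I\}$ contains a set $\Lambda'\subset\Lambda$ such that $\sum_{\Lambda'}d(\lambda)\delta_\lambda$ has Carleson constant at most $C$ and mass at least $c|I|$.*

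Let $m$ be normalized Lebesgue measure on $\mathbb T$, and write $|I|=m(I)$. The *shadow* $I_\lambda$ is the arc centred at $\lambda/|\lambda|$ with $|I_\lambda|=d(\lambda)$, and $I_0=\mathbb T$. Up to a null set,
$$NT(\Lambda)=\bigcap_{r<1}\ \bigcup_{\lambda\in\Lambda,\ |\lambda|>r}I_\lambda$$
is the set of nontangential limit points of $\Lambda$. Haak [Haa26], using the sampling theorem of Thomas [Tho98], treated a second coefficient space, defined through shadows. For $1<p<\infty$ it yields a frame exactly when $m(NT(\Lambda))=1$, and the expansions then converge unconditionally.

**Question 1.3.** Which sets generate frames if the coefficient space is not prescribed? What happens for $p=1$ and $p=\infty$?

The order of the points now matters. Call $\Lambda$ *thick* if
$$\sum_{\lambda\in\Lambda}d(\lambda)|g(\lambda)|=\infty\qquad\text{for every }g\in H^\infty,\ g\not\equiv0.$$
This condition comes from uniqueness theory, see [NPT00, ET03]. In Section 3 we describe the sets that generate a frame for the whole scale $1\le p\le\infty$.

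**Theorem 1.4.** *The following are equivalent:*

1. *for some enumeration of $\Lambda$, the kernels form a frame for $A(\mathbb D)$;*
2. *there is one enumeration for which they form a frame and allow a linear method in every $\mathcal H_p$, $1\le p\le\infty$;*
3. *$\Lambda$ is thick.*

All the sets in the theorems of Batenev and Haak are thick. So are some sequences converging to a single boundary point (Example 3.3). This answers the Problem in [Bat26, Section 3.1] in the negative. For a single finite $p$ we claim only that thickness is sufficient.

The frames of Batenev and Haak remain frames after any rearrangement. Section 4 studies this property. For a half-open dyadic arc $I$ put
$$Q(I)=\{r\zeta:\zeta\in I,\ 0<1-r\le|I|\},\qquad W(I)=\{z\in Q(I):d(z)>|I|/2\}.$$
Call $\Lambda$ *locally rectifiable* if each $\Lambda\cap W(I)$ is finite and lies on a curve of length at most $C_\Lambda|I|$. Every finite union of hyperbolically separated sets has this property.

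**Theorem 1.5.**

*(a) If $m(NT(\Lambda))>0$, then for every enumeration and every $p\in[1,\infty)$ the kernels form a frame for $H^p$ and allow a linear method.*

*(b) If $m(NT(\Lambda))=0$ and $\Lambda$ is locally rectifiable, there is an enumeration for which they are not a frame for any $\mathcal H_p$, whatever the coefficient space.*

*(c) Let $1<p<\infty$. The kernels form a frame for $H^p$ with some coefficient space whose unit vector basis is unconditional if and only if $m(NT(\Lambda))=1$. This is also equivalent to the condition in Batenev's theorem.*

Part (b) can fail if the number of points in $W(I)$ is allowed to grow, however slowly (Proposition 4.2).

Section 5 answers Question 3 of [BB23] on the grids (1.1).

**Theorem 1.6.** *In lexicographic order, the kernels of a grid (1.1) form a representing system with a linear method in every $H^p$, $1\le p<\infty$. They form a representing system for $A(\mathbb D)$ if and only if*
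$$\sum_k\Big(\log\frac1{1-r_k}\Big)^{-1}=\infty.$$

The linear method was obtained in [Bat26, Theorem 1.6] for $p=2$ and $n_k(1-r_k)\to\infty$. Its extension to $1<p<\infty$ was conjectured there.

## 2. A dual test for representing systems

We write $P_z$ for the Poisson kernel, $P[\nu]$ for the Poisson integral, and
$$\mathcal C\nu(z)=\int_{\mathbb T}\frac{d\nu(\zeta)}{1-\bar\zeta z},\qquad \mathcal Nu(\zeta)=\sup\{|u(z)|:\zeta\in I_z\}.$$
We identify $\phi\in\mathcal H_p^*$ with the analytic function $G(z)=\overline{\phi(k_z)}$ and put $\|G\|_*=\|\phi\|$. The following facts are standard [Gar81].

- We always have $\|G\|_*\le\|G\|_\infty$. For $p=\infty$, $\|G\|_*=\min\{\|\nu\|:G=\mathcal C\nu\}\le\|G\|_1$.
- Restricting a functional to $A(\mathbb D)$ does not increase its norm. Kolmogorov's inequality $\|\mathcal C\nu\|_{1/2}\le C\|\nu\|$ therefore gives $\|G\|_{1/2}\le C\|G\|_*$ for all $p$.
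- For $p<\infty$ there is $q>1$ such that $\|\mathcal NG\|_q\le C_p\|G\|_*$.

A *path* along $\{\lambda_n\}$ is a sequence $\{G_n\}_{n\ge n_0}\subset\mathcal H_p^*$ with $G_n(\lambda_n)=0$ and finite *length* $\sum\|G_{n+1}-G_n\|_*$. Every path converges in norm.

**Lemma 2.1.** *If every path along $\{\lambda_n\}$ has limit zero, then $\{k_{\lambda_n}\}$ is a representing system for $\mathcal H_p$ and allows a linear method.*

*Proof.* Fix $n$, $\varepsilon\in(0,1)$ and $f$ with $\|f\|=1$. We claim that there are $N>n$ and sums $S_j=\sum_{n<i\le j}c_ik_{\lambda_i}$ such that
$$\|f-S_j\|\le2\quad(n\le j<N),\qquad\|f-S_N\|\le\varepsilon.$$

Suppose not. For each $N$, give the tuples $(y_n,\dots,y_N)$ the norm $\max(\max_{j<N}\|y_j\|/2,\ \|y_N\|/\varepsilon)$. Then $(f,\dots,f)$ is at distance at least $1$ from the subspace of all tuples $(S_n,\dots,S_N)$. The Hahn–Banach theorem gives a tuple of functionals $(\psi_j)$ annihilating this subspace, with
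$$\sum_j\psi_j(f)=1,\qquad2\sum_{j<N}\|\psi_j\|+\varepsilon\|\psi_N\|\le1.$$
The functionals $\phi_j=\sum_{i\ge j}\psi_i$ satisfy
$$\phi_n(f)=1,\quad\phi_j(k_{\lambda_j})=0\ \ (j>n),\quad\|\phi_j\|\le1/\varepsilon,\quad\sum\|\phi_{j+1}-\phi_j\|\le1/2.$$
A diagonal weak* limit as $N\to\infty$ is a path with $|\lim_j\phi_j(f)|\ge1/2$. This contradiction proves the claim.

Each $\mathcal H_p$ has a normalized Schauder basis $\{b_i\}$: take the monomials for $1<p<\infty$, and see [Woj82, Boc74] for $p=1,\infty$. Apply the claim to the $b_i$ in successive disjoint blocks of indices. We obtain finite sums $\tilde b_i$ whose partial sums have norm at most $3$. If the errors decrease fast enough, $\{\tilde b_i\}$ is an equivalent basis. Thus $f=\sum a_i(f)\tilde b_i$, where the $a_i$ are bounded functionals and $a_i(f)\to0$. Writing out each $\tilde b_i$ gives the required convergent series. ∎

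**Lemma 2.2.** *Let $\{k_{\lambda_n}\}$ be a representing system for $\mathcal H_p$. There is $C$ such that every path $\{G_n\}_{n\ge1}$ with limit $g$ satisfies*
$$\|g\|_*\le C\sum\|G_{n+1}-G_n\|_*.\tag{2.1}$$
*Moreover, a path starting at any index has limit zero if it has finite length in $H^\infty$, or if $p=\infty$ and it has finite length in $H^1$.*

*Proof.* The space of coefficient sequences of convergent series, normed by the supremum of the norms of the partial sums, is complete. By the open mapping theorem, every $f$ has an expansion whose partial sums satisfy $\|S_j\|\le C\|f\|$. If $\phi_j(k_{\lambda_j})=0$ for all $j$, then $\phi_{j+1}(S_{j+1})=\phi_{j+1}(S_j)$, and hence
$$\phi_N(S_N)=\sum_{j<N}(\phi_{j+1}-\phi_j)(S_j).\tag{2.2}$$
Letting $N\to\infty$ gives (2.1).

For the last assertion, let $B_n$ be the Blaschke product with zeros $\lambda_1,\dots,\lambda_n$. The lengths of the paths $\{B_nG_{\max(j,n)}\}_{j\ge1}$ tend to zero. Therefore $\|g\|_{1/2}=\|B_ng\|_{1/2}\le C\|B_ng\|_*\to0$. ∎

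## 3. Frames of Cauchy kernels in the disc algebra

In this section $\|\cdot\|_*$ is the norm of $A(\mathbb D)^*$. The implication (2)⇒(1) of Theorem 1.4 is trivial.

### 3.1. Necessary conditions

**Proof of (1)⇒(3) in Theorem 1.4.** Let $g\in H^\infty$ and $\sum d(\lambda_n)|g(\lambda_n)|<\infty$. The functions
$$G_n=g-g(\lambda_n)(1-|\lambda_n|^2)^2k_{\lambda_n}^2$$
vanish at $\lambda_n$, and $\|G_n-g\|_1=(1-|\lambda_n|^2)|g(\lambda_n)|$. They form a path of finite length in $H^1$ with limit $g$. By Lemma 2.2, $g=0$. ∎

### 3.2. Sufficient conditions

**Lemma 3.1.** *Let $\Lambda$ be thick, $a\in\mathbb D$ and $0<\delta<1$. There is a finitely supported family $\{c_\lambda\}$ with $|c_\lambda|\le1$ and $\sum d(\lambda)|c_\lambda|^{4/3}\le\delta$ such that*
$$\Big|h(a)-\sum c_\lambda d(\lambda)h(\lambda)\Big|\le\delta\|h\|_2,\qquad h\in H^2.$$

*Proof.* It suffices to show that the sums $\sum\bar c_\lambda d(\lambda)k_\lambda$ obeying the two constraints are dense in $H^2$. They form a convex balanced set. If it is not dense, there is a nonzero $h\in H^2$ for which $\sum|c_\lambda|d(\lambda)|h(\lambda)|$ is bounded over all admissible $c$. Multiplying $h$ by a bounded outer function, we may assume $|h|\le1$.

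By thickness, there are finite subsets of $\Lambda$ on which $S=\sum d(\lambda)|h(\lambda)|^4\ge1$ is arbitrarily large. On such a subset take $c_\lambda=(\delta/S)^{3/4}|h(\lambda)|^3$. This family is admissible and gives the value $\delta^{3/4}S^{1/4}$, a contradiction. ∎

We order the points of this quadrature formula at random. Random orders are a classical tool in rearrangement theorems of Steinitz type, see [KK97]. The difficulty here is that the Cauchy transform is unbounded on measures. To overcome it, we refine the time scale and move the point of evaluation towards the origin simultaneously.

**Lemma 3.2.** *Let $\Lambda$ be thick, $|a|\le1/2$ and $0<\delta<1$. There are distinct $\lambda_1,\dots,\lambda_n\in\Lambda$ with the following property. If*
$$G_j(\lambda_j)=0\quad(1\le j\le n),\qquad\|G_1\|_*+\sum_{j=2}^n\|G_j-G_{j-1}\|_*\le1,$$
*then some convex combination $H$ of the $G_j$ satisfies $|H(a)|\le C\sqrt\delta$. The constant $C$ is absolute.*

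*Proof.* Deleting finitely many points preserves thickness, so assume $0\notin\Lambda$. Take $c_\lambda$ from Lemma 3.1, let $E$ be its support, and put $x_\lambda=c_\lambda d(\lambda)$.

**Choice of the order.** For $\lambda\in E$, let $l_\lambda$ be the least integer $l\ge0$ with $2^{-l}\le|c_\lambda|$. Define points $\lambda^{(l)}$ of the segment $[0,\lambda]$ by
$$d(\lambda^{(l)})=\min\big(1,\ 2^{\max(l-l_\lambda,0)}d(\lambda)\big),\qquad l\ge0.$$
Let $l'_\lambda$ be the least $l$ with $\lambda^{(l)}=0$, and put
$$E_l=\{\lambda\in E:l<l_\lambda\},\qquad E'_l=\{\lambda\in E:l_\lambda\le l\le l'_\lambda\}.$$
We have $|c_\lambda|<2^{-l}$ on $E_l$ and $|c_\lambda|\ge2^{-l}$ on $E'_l$. Also $2^{-l_\lambda}\ge|c_\lambda|/2$. Hence
$$\sum_{E_l}\frac{|x_\lambda|^2}{d(\lambda)}\le2^{-2l/3}\delta,\qquad\sum_{E'_l}|x_\lambda|\le2^{l/3}\delta,\qquad d(\lambda^{(l)})\ge2^{l-2}|x_\lambda|\ \text{ on }E'_l.\tag{3.1}$$

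Let $s_\lambda$, $\lambda\in E$, be independent and uniformly distributed on $[0,1)$. Let $\mathcal D_l$ be the family of dyadic subintervals of length $2^{-l}$. For $T\in\mathcal D_l$, let $\chi_T$ equal $1$ on the left half $T^+$, $-1$ on the right half, and $0$ elsewhere. Put
$$F_T=\sum_{E_l}\chi_T(s_\lambda)\bar x_\lambda k_\lambda,\qquad A_T=\sum_{E'_l}\big(1_T(s_\lambda)-2^{-l}\big)|x_\lambda|P_{\lambda^{(l)}}.$$
Each sum has independent terms of mean zero. Since $\|k_z\|_2^2\le1/d(z)$ and $\|P_z\|_2^2\le2/d(z)$, (3.1) gives
$$\mathbb E\sum_{T\in\mathcal D_l}\big(\|F_T\|_2^2+\|A_T\|_2^2\big)\le9\cdot2^{-2l/3}\delta.$$
We can therefore fix distinct numbers $s_\lambda$ such that
$$\sum_l2^{l/12}\Big(\sum_{T\in\mathcal D_l}\big(\|F_T\|_2^2+\|A_T\|_2^2\big)\Big)^{1/2}\le C\sqrt\delta.\tag{3.2}$$
Enumerate $E$ as $\lambda_1,\dots,\lambda_n$ in increasing order of $s_\lambda$.

**Decomposition of a path.** Let the $G_j$ be as in the statement. Write $G_j=\mathcal C(\nu_1+\dots+\nu_j)$ with $\sum\|\nu_j\|\le1$. For $s\in[0,1)$ and a dyadic interval $T$ put
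$$G^s=G_1+\sum_{j\ge2,\ s_{\lambda_j}\le s}\mathcal C\nu_j,\qquad G_T=\frac1{|T|}\int_TG^s\,ds,\qquad\nu_T=\sum_{j\ge2,\ s_{\lambda_j}\in T}|\nu_j|.$$
We take $H=G_{[0,1)}$, and set
$$f_T=G_{T^+}-G_T,\qquad\tilde f_T=\mathcal C\nu_T.$$
The functions $f_T$ and $G^s-G_T$, $s\in T$, are Cauchy transforms of measures dominated by $\nu_T$. Since $\nu_T\ge0$, we have $P[\nu_T]\le2|\tilde f_T|$.

Fix $\lambda=\lambda_j$. Let $T_l\in\mathcal D_l$ contain $s_\lambda$, and put $D_l=G_j-G_{T_l}$. Then $D_0(\lambda^{(0)})=-H(\lambda)$, and
$$D_l(\lambda^{(l)})-D_{l+1}(\lambda^{(l+1)})=\chi_{T_l}(s_\lambda)f_{T_l}(\lambda^{(l)})+\big[D_{l+1}(\lambda^{(l)})-D_{l+1}(\lambda^{(l+1)})\big].$$
For $l<l_\lambda$ both points equal $\lambda$, so the bracket vanishes. In general $|\lambda^{(l)}-\lambda^{(l+1)}|\le d(\lambda^{(l)})\le d(\lambda^{(l+1)})$, which gives
$$\Big|\frac1{1-\bar\zeta\lambda^{(l)}}-\frac1{1-\bar\zeta\lambda^{(l+1)}}\Big|\le2P_{\lambda^{(l)}}(\zeta),\qquad\zeta\in\mathbb T.$$
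The bracket is thus at most $4|\tilde f_{T_l}(\lambda^{(l)})|$ in modulus. Finally, $|D_l(0)|\le\tilde f_{T_l}(0)$. Summing over $l<l'_\lambda$, we obtain
$$\Big|H(\lambda)+\sum_{l<l_\lambda}\chi_{T_l}(s_\lambda)f_{T_l}(\lambda)\Big|\le4\sum_{l=l_\lambda}^{l'_\lambda}\big(|f_{T_l}|+|\tilde f_{T_l}|\big)(\lambda^{(l)}).\tag{3.3}$$

**Two outer functions.** On $\mathbb T$ put
$$V_l=\Big(\sum_{T\in\mathcal D_l}\big(|f_T|^2+|\tilde f_T|^2\big)\Big)^{1/2},\qquad\Omega=1+|H|+\sum_l2^{-l/12}V_l.$$
Every sum $\sum_{\mathcal D_l}(\pm f_T\pm\tilde f_T)$ is the Cauchy transform of a measure of norm at most $2$. The inequalities of Khintchine and Kolmogorov give $\int V_l^{1/2}dm\le C$. Hence $\int\Omega^{1/2}dm\le C$, and $w=\log\Omega\ge0$ satisfies $\|w\|_2\le C$.

Let $O$ be the outer function with $|O|=1/\Omega$ on $\mathbb T$. By Smirnov's theorem, $Of_T$ and $O\tilde f_T$ belong to $H^\infty$, and $\|OH\|_\infty\le1$. The boundary functions $u_T=|O|(|f_T|+|\tilde f_T|)$ satisfy
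$$\Big(\sum_{\mathcal D_l}u_T^2\Big)^{1/2}\le2\cdot2^{l/12},\qquad\sum_{\mathcal D_l}u_T\le2\cdot2^{7l/12}.\tag{3.4}$$

There is an absolute $c_0>0$ with $P[1_{I_z}](z)\ge c_0$. Let $O_1$ be outer with $\log|O_1|=-c_0^{-1}\mathcal N(P[w])$ on $\mathbb T$. The maximal theorem in $L^2$ gives $|O_1(a)|\ge c>0$. If $z'\in[0,z]$, then $I_z\subset I_{z'}$, so $\mathcal N(P[w])\ge P[w](z')$ on $I_z$. Consequently
$$|O_1(z)|\le|O(z')|,\qquad z\in\mathbb D,\ z'\in[0,z].$$
In particular $|O_1|\le|O|$, and
$$|O_1(\lambda)|\big(|f_T|+|\tilde f_T|\big)(\lambda^{(l)})\le P[u_T](\lambda^{(l)}).$$

**The final estimate.** Multiply the expression on the left of (3.3) by $x_\lambda O_1(\lambda)$ and sum over $\lambda$. This gives
$$\Big|\sum_Ex_\lambda(O_1H)(\lambda)\Big|\le\sum_l\sum_{T\in\mathcal D_l}\Big(|\langle O_1f_T,F_T\rangle|+4\int u_TA_T\,dm+4\cdot2^{-l}\sum_{E'_l}|x_\lambda|P[u_T](\lambda^{(l)})\Big).$$
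By the Cauchy–Schwarz inequality, (3.2) and (3.4), the first two terms contribute at most $C\sqrt\delta$. By (3.1) and (3.4), the third contributes at most
$$8\delta\sum_l2^{-l+l/3+7l/12}\le C\delta.$$
Lemma 3.1 with $h=O_1H$ now gives $|O_1(a)H(a)|\le C\sqrt\delta$. ∎

**Proof of (3)⇒(2) in Theorem 1.4.** Let $\{a_i\}$ be dense in $\{|z|\le1/2\}$, and fix a preliminary listing of $\Lambda$. At step $i\ge2$, apply Lemma 3.2 to the unused points, with $a=a_i$ and $\delta=1/i$. Append the resulting block to our sequence, followed by the first unused point of the listing. This enumerates $\Lambda$.

Consider a path in $A(\mathbb D)^*$ along this sequence, with limit $g$. After scaling, the hypothesis of Lemma 3.2 holds on all sufficiently late blocks. The corresponding convex combinations $H_i$ tend to $g$ in norm, and $H_i(a_i)\to0$. Thus $g(a_i)\to0$, and so $g=0$.

A path in any $\mathcal H_p^*$ is also a path in $A(\mathbb D)^*$. Hence Lemma 2.1 applies for all $p$. ∎

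Every set with $m(NT(\Lambda))>0$ is thick. Indeed, if $\sum d(\lambda)|g(\lambda)|<\infty$, then $\sum|g(\lambda)|1_{I_\lambda}$ is finite almost everywhere. The boundary values of $g$ then vanish almost everywhere on $NT(\Lambda)$.

**Example 3.3.** *Let $\alpha>0$. The set $\{1-(\log n)^{-\alpha}:n\ge3\}$ is thick if and only if $\alpha<1$.*

For $\alpha\ge1$ use $g(z)=\exp(-2/(1-z))$. Now let $\alpha<1$ and $0<\|g\|_\infty\le1$. By the Phragmén–Lindelöf principle, there is $C$ such that $|g(1-t)|\ge2e^{-C/t}$ for arbitrarily small $t$. Since $|g'|\le1/d$, we have $|g(1-t')|\ge e^{-C/t}$ for $t\le t'\le t+te^{-C/t}$. At least $te^{-C/t}\exp((2t)^{-1/\alpha})-1$ points of our set have this form. Their contribution to $\sum d(\lambda)|g(\lambda)|$ tends to infinity.

In increasing order these points never give a frame, as the path $G_n=z-\lambda_n$ shows.

## 4. Frames in $H^p$ for every order

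### 4.1. Necessary conditions

For a dyadic arc $I$ with midpoint $\zeta_I$ and $|I|\le1/4$, put
$$z_I=(1-|I|)\zeta_I,\qquad e_I(z)=\frac{|I|}{1-\bar z_Iz},\qquad\|\Psi\|_I=\|\Psi/e_I\|_\infty.$$
Then $|e_I|\le1$ and $\operatorname{Re}e_I\ge|e_I|^2$ in $\mathbb D$. A *loop* is a rectifiable curve $\{\Psi_s\}$ in $H^\infty$ that starts and ends at $0$. It *visits* $\lambda$ if $\Psi_s(\lambda)=1$ for some $s$.

**Lemma 4.1.** *Let $\Lambda$ be locally rectifiable. There is $L$ such that, for every finite $E\subset\Lambda$ and every $I$, some loop of $\|\cdot\|_I$-length at most $L$ visits all points of $E\cap Q(I)$.*

*Proof.* Let $M$ be a large power of $2$, depending only on $C_\Lambda$. Put $L=\sqrt M$ and $N=2\log_2M$. We fix $E$ and use induction from short arcs to long ones. For very short arcs, $E\cap Q(I)$ is empty.

Divide $I$ into $M$ equal arcs $J$, and take their loops $\Psi^J$ from the induction hypothesis. The points of $E\cap Q(I)$ outside the boxes $Q(J)$ lie in fewer than $M$ sets $W(I')$, $I'\subset I$. For these points, the numbers $1/e_I(\lambda)=(1-\bar z_I\lambda)/|I|$ have modulus at most $6$. Hence a closed polygon $\{\beta_s\}$ in $\{|\beta|\le6\}$, starting at $0$ and of length at most $(C_\Lambda+12)M$, passes through all these numbers.

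Let $\Theta$ be the concatenation of the loops $(\Psi_s^J)^2$ and the loop $(\beta_se_I)^N$. It visits $E\cap Q(I)$. We estimate its length separately on $U=\{|e_I|\ge1/12\}$ and on the complement.

Off $U$ we have $|\beta_se_I|\le1/2$. Since $|z_I-z_J|\le6|I|$, we also have $|e_J|\le2|e_I|/M$ there. So the length of $\Theta$ in the seminorm $\sup_{\mathbb D\setminus U}|\,\cdot\,/e_I|$ is at most
$$M\cdot2L^2\cdot4M^{-2}+(C_\Lambda+12)MN2^{1-N}\le9.$$
In the seminorm $\sup_U|\,\cdot\,/e_I|$ its length is at most
$$24ML^2+(C_\Lambda+12)MN6^N\le M^8.$$

Put $t=1152\log M$ and $g=\exp(-te_I)$. Then $|g|\le1$ in $\mathbb D$, $|g|\le M^{-8}$ on $U$, and $\|1-g\|_I\le t$. Travel along the segment from $0$ to $1-g$, follow the curve
$$\Psi_s=1-g+g\Theta_s,$$
and return along the segment. This loop visits every point visited by $\Theta$. Its length is at most $2t+10$, which is less than $L$ for large $M$. ∎

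**Proof of Theorem 1.5(b).** If $\lambda\in W(I)$, then $I$ lies in the fourfold dilation of $I_\lambda$. Since $m(NT(\Lambda))=0$, we can choose $r_j\uparrow1$ so that each finite set
$$E_j=\Lambda\cap\{r_j<|z|\le r_{j+1}\}$$
is covered by boxes $Q(I)$, $I\in\mathcal I_j$, where $\mathcal I_j$ is a finite disjoint family of total length at most $4^{-j}$.

For $I\in\mathcal I_j$, take the loop $\Psi^I$ given by Lemma 4.1 for $E_j$. Parametrize it by $[0,1]$ so that it is $L$-Lipschitz in $\|\cdot\|_I$. Put
$$\Phi^j_s=\prod_{I\in\mathcal I_j}\big(1-(\Psi^I_s)^2\big),\qquad\Delta_j=\sum_{I\in\mathcal I_j}|e_I|^2.$$
Then $\Phi^j_0=\Phi^j_1=1$, each point of $E_j$ is a zero of some $\Phi^j_s$, and
$$|\Phi^j_s-\Phi^j_{s'}|\le2L^2\Delta_je^{L^2\Delta_j}|s-s'|.$$

Since $|e_I(z)|\le|I|/d(z)$, the formula
$$g=\exp\Big(-\sum_j(L^2+2^j)\sum_{I\in\mathcal I_j}e_I\Big)$$
defines an analytic function without zeros. It satisfies $|g|\le\exp(-(L^2+2^j)\Delta_j)$ for every $j$. Therefore
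$$\|g\Phi^j_s-g\Phi^j_{s'}\|_\infty\le2L^2\,2^{-j}|s-s'|.$$

List the points with $|\lambda|\le r_1$ first, and then $E_1,E_2,\dots$. For each $\lambda\in E_j$ choose a time $s$ with $\Phi^j_s(\lambda)=0$, and order $E_j$ by these times. The corresponding functions $g\Phi^j_s$ form a path of finite length in $H^\infty$ with limit $g\ne0$. By Lemma 2.2, this enumeration is not representing in any $\mathcal H_p$. ∎

### 4.2. Sufficient conditions

**Proof of Theorem 1.5(a).** Let $\{G_n\}$ be a path in $(H^p)^*$ with limit $g$. The function $\sum_j\mathcal N(G_{j+1}-G_j)$ is integrable, so
$$\mathcal N(g-G_n)\to0\quad\text{almost everywhere}.\tag{4.1}$$
If $\zeta\in I_{\lambda_n}$, then $|g(\lambda_n)|\le\mathcal N(g-G_n)(\zeta)$. Hence the boundary values of $g\in H^1$ vanish almost everywhere on $NT(\Lambda)$. Thus $g=0$, and Lemma 2.1 applies. ∎

Without local rectifiability, the condition $m(NT(\Lambda))>0$ is no longer necessary.

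**Proposition 4.2.** *Let $\varphi\ge1$ and $\varphi(t)\to\infty$ as $t\to0$. There is a set $\Lambda$ with $\#(\Lambda\cap W(I))\le\varphi(|I|)$ for all dyadic $I$ and $m(NT(\Lambda))=0$, whose kernels form a frame for each $H^p$, $1\le p<\infty$, in every order.*

*Proof.* We first show that for every $R<1$ and $\varepsilon>0$ there is a finite set $Y\subset\{|z|\le1/2\}$ with the following property. If $f_1,\dots,f_n$ are analytic, $|f_1|+\sum|f_{j+1}-f_j|\le1$ in $\mathbb D$, and each point of $Y$ is a zero of some $f_j$, then $\max_{|z|\le R}|f_j|\le\varepsilon$ for some $j$.

Otherwise, take counterexamples for increasingly dense sets $Y$. Joining consecutive functions by segments gives $1$-Lipschitz curves from $[0,1]$ to the unit ball of $H^1$. A subsequence converges, uniformly on compact subsets of $[0,1]\times\mathbb D$, to a Lipschitz curve $\{f_s\}$. Every point of $\{|z|\le1/2\}$ is a zero of some $f_s\not\equiv0$, and hence a simple zero of some derivative $f_s^{(l)}$, $l\ge0$. But the set
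$$\{(s,z):f_s^{(l)}(z)=0\ne f_s^{(l+1)}(z)\}$$
is locally the graph of a Lipschitz function of $s$. So countably many rectifiable curves cover a disc, which is impossible.

Now put $r_k=1-2^{-k}/n_k$ and take the centres $a=r_ke^{2\pi ij/n_k}$. Each point of the circle $|z|=r_k$ is within pseudohyperbolic distance $R_k<1$ of a centre, where $R_k$ does not depend on $n_k$. Choose $Y_k$ as above for $R=R_k$ and $\varepsilon=1/k$. Let $\Lambda$ be the union, over all $k$ and all centres of the $k$th circle, of the images of $Y_k$ under $z\mapsto(a+z)/(1+\bar az)$.

If $n_k$ grows fast enough, the counting bound holds. The shadows of the points of stage $k$ cover a set of measure $O(2^{-k})$, so $m(NT(\Lambda))=0$.

Take a path in $(H^p)^*$ along any enumeration, with limit $g$. After multiplication by a bounded outer function, we have $|G_{n_0}|+\sum|G_{n+1}-G_n|\le1$ in $\mathbb D$, and (4.1) still holds. By the choice of $Y_k$, for each $\zeta\in\mathbb T$ and all large $k$ there is a point $\lambda_n$ of stage $k$ with $|G_n(r_k\zeta)|\le1/k$. These indices $n$ tend to infinity with $k$. By (4.1), $g(r_k\zeta)\to0$ almost everywhere. Thus $g=0$, and Lemma 2.1 applies. ∎

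### 4.3. Unconditional coefficient spaces

**Proof of Theorem 1.5(c).** Suppose that the kernels form a frame with an unconditional coefficient space. Then each $k_z$ is the sum of an unconditionally convergent series $\sum c_\lambda k_\lambda$. Evaluation at $0$ gives $\sum|c_\lambda|<\infty$.

We now follow Brown, Shields and Zeller [BSZ60]. For $h\in H^\infty$ we have $h(z)^n=\sum\bar c_\lambda h(\lambda)^n$ for all $n$, and therefore $\|h\|_\infty=\sup_\Lambda|h|$. If $m(NT(\Lambda))<1$, there are $r<1$ and $K\subset\mathbb T$ with $0<m(K)<1$ such that $K$ misses all shadows $I_\lambda$ with $|\lambda|>r$. Then $\sup_\Lambda P[1_K]<1$. The outer function with $\log|h|=P[1_K]$ gives a contradiction.

Conversely, let $m(NT(\Lambda))=1$. Given an open arc $I$ and $r<1$, Vitali's theorem provides finitely many disjoint shadows $I_\lambda\subset I$, $|\lambda|>r$, of total length at least $|I|/2$. For points with disjoint shadows, the Carleson constant of $\sum d(\lambda)\delta_\lambda$ is bounded by an absolute constant. Thus the condition of Batenev's theorem holds. That condition in turn gives a frame with coefficient space $X_p$, whose unit vector basis is unconditional. ∎

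## 5. Grids on concentric circles

**Proof of Theorem 1.6.** The shadows of the $k$th circle cover a set of measure $\min(1,n_k(1-r_k))$. Hence $m(NT(\Lambda))>0$, and Theorem 1.5(a) settles the case $p<\infty$. For the disc algebra, put $L_k=\log\frac1{1-r_k}$.

**The divergent case.** Let $\sum1/L_k=\infty$. Take a path whose limit is the functional $f\mapsto\int f\,d\sigma$, and let $v_k$ be its length along the $k$th circle. Since $\sum v_k<\infty$, we have $v_kL_k\to0$ along a subsequence. For fixed $l\ge0$ and large $k$,
$$\frac1{n_k}\sum_j\zeta_j^l\,k_{r_k\zeta_j}(z)=(r_kz)^l\psi_k(z),\qquad\zeta_j=e^{2\pi ij/n_k},\quad\psi_k(z)=\frac1{1-(r_kz)^{n_k}}.$$
By (1.1), the $\psi_k$ are uniformly bounded, and the partial sums on the left have supremum norm $O(L_k)$. Applying (2.2) to this block gives $\int z^l\psi_k\,d\sigma\to0$ along the subsequence.

Let $\psi$ be a weak* limit point of these $\psi_k$ in $L^\infty(m+|\sigma|)$. Then $\operatorname{Re}\psi\ge1/2$, and $\psi=1$ $m$-almost everywhere because $n_k\to\infty$. The measure $\psi\sigma$ annihilates $A(\mathbb D)$, so it is absolutely continuous by the F. and M. Riesz theorem. Hence $\sigma$ is absolutely continuous and $\sigma=\psi\sigma$. The limit functional is zero, and Lemma 2.1 applies.

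**The convergent case.** Let $\sum1/L_k<\infty$, and put $\kappa(T)=\#\{k:L_k\le T\}$. Since $\int^\infty\kappa(T)T^{-2}dT<\infty$, we can let $T\to\infty$ along a sequence with $\kappa(T)\log T=o(T)$.

Delete from $[T/4,T/2]$ the points within $2\log T$ of some $L_k$. They have total measure $o(T)$. The integral of $\sum_{L_k\le T}|L_k-t|^{-1}$ over the remaining set is also $o(T)$. Each term with $L_k>T$ is at most $2/L_k$. So there is $t\in[T/4,T/2]$ with
$$\min_k|L_k-t|\ge2\log T,\qquad\sum_k|L_k-t|^{-1}=o(1).\tag{5.1}$$

Put $N=\lfloor e^t\rfloor$. For each circle we construct a closed curve in $A(\mathbb D)^*$ based at $z^N$. It consists of a segment from $z^N$ to $G_1$, one revolution of a family $\{G_\zeta\}_{\zeta\in\mathbb T}$ with $G_\zeta(r_k\zeta)=0$, and the return segment.

If $L_k<t$, take $G_\zeta=z^N-(r_k\zeta)^N$. Here $N(1-r_k)\ge T^2/2$, so the curve has length $O(Ne^{-T^2/2})$. There are at most $T$ such circles, and their total contribution is $o(1)$.

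If $L_k>t$, take
$$G_\zeta(z)=z^N-\frac{r_k^N}{F(r_k)}\,\zeta^NF(\bar\zeta z),\qquad F(z)=\sum_{j>N}\frac{z^j}{\max(N,j-N)}.$$
We have $\|F\|_*\le\|F\|_2\le C$. The terms with $2N\le j\le(1-r_k)^{-1}$ show that $F(r_k)\ge c(L_k-t)$. Moreover,
$$\frac{\partial}{\partial\theta}\big(e^{iN\theta}F(e^{-i\theta}z)\big)=-ie^{iN\theta}\sum_{j>N}\min\Big(1,\frac{j-N}N\Big)(e^{-i\theta}z)^j.$$
The last sum is the Cauchy transform of a unit point mass minus a translated de la Vallée Poussin kernel, so its norm is at most $4$. The curve therefore has length at most $C/(L_k-t)$.

Concatenating the curves gives a path along the whole grid with limit $z^N$. By (5.1) its length is $o(1)$, whereas $\|z^N\|_*=1$. Thus (2.1) fails, and the system is not representing. ∎

In particular, Theorem 1.5(a) does not extend to $p=\infty$. By Theorem 1.4, however, every grid (1.1) becomes a frame for $A(\mathbb D)$ after a rearrangement.

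**Problem.** Which separated sets generate a frame for $A(\mathbb D)$ in every order?

## References

[Bat26] T. Batenev, *Frames and representing systems in Hardy spaces*, arXiv:2611.14555.

[BB23] A. Baranov, T. Batenev, *Representing systems of reproducing kernels in spaces of analytic functions*, Results Math. 78 (2023); arXiv:2207.08985.

[Boc74] S. V. Bochkarev, *Existence of a basis in the space of functions analytic in the disk, and some properties of Franklin's system*, Mat. Sb. 95 (1974).

[BSZ60] L. Brown, A. Shields, K. Zeller, *On absolutely convergent exponential sums*, Trans. Amer. Math. Soc. 96 (1960), 162–183.

[ET03] V. Ya. Eiderman, P. J. Thomas, *Equivalence of summatory conditions along sequences for bounded holomorphic functions*, arXiv:math/0306376.

[FKL18] E. Fricain, L. H. Khoi, P. Lefèvre, *Representing systems generated by reproducing kernels*, Indag. Math. 29 (2018), 860–872.

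[Gar81] J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.

[Haa26] B. H. Haak, *Representing families of reproducing kernels in Hardy spaces*, arXiv:2611.37155.

[KK97] M. I. Kadets, V. M. Kadets, *Series in Banach Spaces*, Birkhäuser, 1997.

[NPT00] A. Nicolau, J. Pau, P. J. Thomas, *Smallness sets for bounded holomorphic functions*, J. Anal. Math. 82 (2000).

[ST18] K. S. Speransky, P. A. Terekhin, *A representing system generated by the Szegő kernel for the Hardy space*, Indag. Math. 29 (2018), 1318–1325.

[Ter09] P. A. Terekhin, *Banach frames in the affine synthesis problem*, Sb. Math. 200 (2009), 1383–1402.

[Ter10] P. A. Terekhin, *Frames in Banach spaces*, Funct. Anal. Appl. 44 (2010), 199–208.

[Tho98] P. J. Thomas, *Sampling sets for Hardy spaces of the disk*, Proc. Amer. Math. Soc. 126 (1998); arXiv:math/9609201.

[Woj82] P. Wojtaszczyk, *The Franklin system is an unconditional basis in $H_1$*, Ark. Mat. 20 (1982), 293–300.
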